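\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Metric Compression from a Minimum Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric sketch is a bitstring from which all distances among $n$ points can be
read off up to a factor of $1+\epsilon$. Indyk and Wagner showed that for points
in $\ell_p^d$ with spread at most $\Phi$, such a sketch needs only
$O((d+\log n)\log(1/\epsilon)+\log\log\Phi)$ bits per point, and that
deterministic polynomial-time algorithms can build and query it. We give a short,
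elementary proof of this theorem. Our sketch is a minimum spanning tree with one
exponent and one small integer vector on each edge. Its size is
$O(d\log(1/\epsilon)+\log n+\log\log\Phi)$ bits per point, slightly below the
original bound. With a randomly shifted grid, the same sketch also recovers the
optimal Euclidean bound of $O(\epsilon^{-2}\log n+\log\log\Phi)$ bits per point.
\end{abstract}

\section{Introduction}

Many algorithms use a set of high-dimensional points only through its pairwise
distances, so it is natural to ask how many bits those distances occupy. If
$n$ points in $\R^d$ have distances between $1$ and $\Phi$, then rounding them to
a sufficiently fine grid preserves all distances up to a factor of $1+\epsilon$,
at a cost of about $d\log(\Phi/\epsilon)$ bits per point. In the Euclidean case,
dimension reduction~\cite{JL84} lowers $d$ to $O(\epsilon^{-2}\log n)$, but leaves
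the factor $\log\Phi$ in place.

Indyk and Wagner~\cite{IW17} discovered that this factor can be avoided. For every
$\ell_p$ norm, their main theorem gives a sketch with
\[ O\big((d+\log n)\log(1/\epsilon)+\log\log\Phi\big) \]
bits per point. The proof is intricate. It builds a hierarchy of clusters,
compresses its non-branching paths, and equips its nodes with centers, auxiliary
spanning trees and pointers called ingresses. Locations are then quantized
recursively, in a prescribed order and with a precision that depends on the cluster
diameter, and the total cost is controlled by an amortized bound on those diameters.

\paragraph{Our results.}
We prove the theorem of~\cite{IW17} in full, for all $1\le p\le\infty$ and with
deterministic polynomial-time algorithms, using none of these components. The
construction is an explicit formula. Its analysis consists of the exchange property
of minimum spanning trees, a geometric series, and the length of a standard code for
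integers. There is no amortization, since every point meets the bound separately.

The argument gives a little more than the original statement. The $\log n$ term
loses its factor of $\log(1/\epsilon)$. The sketch also decodes to a single
configuration of $n$ points in $\R^d$, in which every difference vector, and not
only its length, has small relative error. Finally, adding a random shift to the
rounding reproves the optimal Euclidean bound from~\cite{IW22}.

\paragraph{Related work.}
The closest work is~\cite{IW17} and its journal version~\cite{IW22}. The latter
streamlines the construction, but keeps the compressed hierarchy, the ingresses and
the amortized bound, as does the nearest neighbor sketch of~\cite{IW18}. Indyk,
Razenshteyn and Wagner~\cite{IRW17} gave a simpler alternative for Euclidean metrics,
based on randomly shifted quadtrees. It is randomized and uses
$O(d\log(d\log\Phi/\epsilon)+\log n)$ bits per point, so it does not yield the
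theorem above. The papers~\cite{IW17,IW22} also contain lower bounds and faster
variants of their algorithms, which we do not revisit.

Several of our ingredients are borrowed. From~\cite{IW17} we take the plan of
storing each point by a displacement from a nearby point, quantized according to its
scale, and the name \emph{surrogate} for the result. Their hierarchy is a
single-linkage clustering, whose relation to the minimum spanning tree is
classical~\cite{GR69}, as is the bottleneck property of that tree~\cite{Hu61}.
Coding a point cloud along a spanning tree is an established method in computer
graphics; see, e.g.,~\cite{MMG06}. Rounding partial sums and then taking differences
is the error feedback used in predictive and sigma-delta quantization~\cite{GN98}.
For the Euclidean bound, randomized rounding comes from Alon and
Klartag~\cite{AK17}, and its use for relative error, with two independent copies,
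comes from~\cite{IW22}. The step that is new, to our knowledge, is to keep a
\emph{separate} partial sum for every length scale of the tree.

\paragraph{Our techniques.}
Up to translation, a point set is determined by the edge vectors of a spanning tree.
We would like to store an edge of length about $2^i$ with error about $\epsilon2^i$,
which takes $O(d\log(1/\epsilon))$ bits. Rounding the edges one by one does not work:
two nearby points may be joined by a very long tree path, along which the errors add
up. Rounding the points themselves to a common grid prevents this accumulation, but
then the grid must be fine enough for the closest pair, and long edges become
expensive.

We therefore write the point set as a sum of \emph{layers}. Layer $i$ is the
configuration obtained by keeping the edge vectors of length in $[2^i,2^{i+1})$ and
replacing all other edge vectors by zero. We round the points of layer $i$ to a grid
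with cells of diameter about $\epsilon2^i$, and add the layers up again.

The result is cheap to store, because only one layer changes across each edge, and it
changes by few grid steps. It is accurate when the tree is a \emph{minimum} spanning
tree. Indeed, two points at distance $r$ are then joined by edges of length at most
$r$, so they coincide in every layer with $2^i>r$, both before and after rounding.
The remaining layers contribute an error of about
$\sum_{2^i\le r}\epsilon2^i\le2\epsilon r$.

\section{Preliminaries and Formal Statements}\label{sec:prelim}

Let $X=\{1,\ldots,n\}$ with $n\ge2$, and let $0<\epsilon\le1/2$ and $\Phi\ge4$.
Logarithms are to base $2$, the floor of a vector is taken coordinatewise, and
$1/p=0$ when $p=\infty$. We use the inequalities
$\norm{w}_p\le d^{1/p}\norm{w}_\infty$ and $\norm{w}_1\le d^{1-1/p}\norm{w}_p$ for
$w\in\R^d$.

We work in the setting of~\cite{IW17}. The family $\mathcal D_p(n,d,\Phi)$ consists
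of the metrics
\[ D(x,y)=\norm{f(x)-f(y)}_p,\qquad f:X\to\R^d, \]
in which the largest distance is at most $\Phi$ times the smallest. As in that paper,
the input is the embedding $f$, and the unit of length is chosen so that
\[ 1\le D(x,y)\le\Phi\qquad\text{for all }x\ne y. \]
(Without fixing the scale, no finite number of bits would suffice.) A \emph{$b$-bit
sketching scheme with distortion $1+\epsilon$} has two parts. The \emph{summary
algorithm} turns the input into a string of $b$ bits. The \emph{estimation algorithm}
receives this string and two labels $x,y\in X$, and must return a number between
$D(x,y)$ and $(1+\epsilon)D(x,y)$. Both algorithms know $n,d,p,\epsilon,\Phi$. We
write $b_{1+\epsilon}(\mathcal D)$ for the least $b$ achievable on a family
$\mathcal D$.

Since $\log(1/\epsilon)\ge1$, the following statement contains the main theorem of
Indyk and Wagner~\cite[Theorem~2.1]{IW17}.

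\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$. Then
\[ b_{1+\epsilon}(\mathcal D_p(n,d,\Phi))
   =O\big(nd\log(1/\epsilon)+n\log n+n\log\log\Phi\big), \]
with an absolute implied constant. The bound is achieved by deterministic summary and
estimation algorithms with running time $\mathrm{poly}(n,d,\epsilon^{-1},\log\Phi)$.
\end{theorem}

Sections~\ref{sec:summary}--\ref{sec:time} prove Theorem~\ref{thm:main}. Any metric
$D$ on $X$ is realized in $\ell_\infty^n$ by $f(x)=(D(x,1),\ldots,D(x,n))$, so the
bound of~\cite{IW17} for arbitrary metrics follows.

\begin{corollary}[general metrics]
Metrics on $X$ with distances in $[1,\Phi]$ can be sketched with distortion
$1+\epsilon$ in $O(n^2\log(1/\epsilon)+n\log\log\Phi)$ bits.
\end{corollary}

For $p=2$, dimension reduction followed by Theorem~\ref{thm:main} gives the Euclidean
bound of~\cite{IW17}. Section~\ref{sec:euclid} proves its stronger form, which is due
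to~\cite{IW22}.

\begin{theorem}[Euclidean metrics]\label{thm:euclid}
For every $d$, the family $\mathcal D_2(n,d,\Phi)$ has a sketching scheme with
distortion $1+\epsilon$ and size $O(\epsilon^{-2}n\log n+n\log\log\Phi)$. Its summary
algorithm is randomized, and with probability at least $1-1/n$ the estimates are
correct for all pairs.
\end{theorem}

\section{Summary Algorithm}\label{sec:summary}

\subsection{Building the Tree}

Let $T$ be a minimum spanning tree of $(X,D)$, rooted at the point $1$. Denote the
parent of $v\ne1$ by $\pi(v)$, and call
\[ \ell(v):=\lfloor\log D(v,\pi(v))\rfloor \]
the \emph{level} of the edge from $\pi(v)$ to $v$. Levels lie in $\{0,\ldots,L\}$,
where $L:=\lfloor\log\Phi\rfloor$. For $0\le i\le L$, define the \emph{layer}
$f_i:X\to\R^d$ by $f_i(1):=0$ and
\begin{equation}\label{eq:layer}
 f_i(v)-f_i(\pi(v)):=
 \begin{cases}
  f(v)-f(\pi(v)) & \text{if }\ell(v)=i,\\
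  0 & \text{otherwise.}
 \end{cases}
\end{equation}
Thus $f_i(x)$ is the sum of the level-$i$ edge vectors on the path from the root to
$x$. Every edge has exactly one level, so
\begin{equation}\label{eq:sum}
 f(x)=f(1)+\sum_{i=0}^L f_i(x).
\end{equation}

\begin{lemma}\label{lem:layers}
If $2^i>D(x,y)$, then $f_i(x)=f_i(y)$.
\end{lemma}
\begin{proof}
No edge on the path from $x$ to $y$ in $T$ is longer than $D(x,y)$, since exchanging
it for the edge $xy$ would give a lighter spanning tree. Hence the path has no edge of
level $i$, and by~\eqref{eq:layer}, $f_i$ is constant along it.
\end{proof}

\subsection{Surrogates}

Put $m:=\lceil6d^{1/p}/\epsilon\rceil$. We round layer $i$ to the grid of side
$2^i/m$, and define the \emph{surrogate} $s(x)$ as the sum of the rounded layers:
\begin{equation}\label{eq:surrogate}
 g_i(x):=\big\lfloor m2^{-i}f_i(x)\big\rfloor\in\Z^d,
 \qquad
 s(x):=\sum_{i=0}^L\frac{2^i}{m}\,g_i(x).
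\end{equation}
Two fractional parts differ by less than $1$, so for all $x,y$ and $i$,
\begin{equation}\label{eq:round}
 \big\lVert\big(g_i(x)-g_i(y)\big)-m2^{-i}\big(f_i(x)-f_i(y)\big)\big\rVert_\infty\le1.
\end{equation}

\subsection{The Sketch}

For each $v=2,\ldots,n$, the sketch records the parent $\pi(v)$, the level $\ell(v)$,
and the integer vector
\[ \eta(v):=g_{\ell(v)}(v)-g_{\ell(v)}(\pi(v)). \]
Each coordinate $a$ of $\eta(v)$ is written in Elias's self-delimiting
code~\cite{Eli75}: a sign bit, then $\lfloor\log(1+|a|)\rfloor$ zeros, then $1+|a|$ in
binary. This takes at most $2+2\log(1+|a|)$ bits.

\begin{lemma}\label{lem:size}
Each record occupies $O(d\log(1/\epsilon)+\log n+\log\log\Phi)$ bits.
\end{lemma}
\begin{proof}
The parent and the level take $\lceil\log n\rceil+\lceil\log(L+1)\rceil$ bits.
By~\eqref{eq:layer},~\eqref{eq:round} and $D(v,\pi(v))<2^{\ell(v)+1}$,
\begin{equation}\label{eq:eta}
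 \norm{\eta(v)}_1\le d+m2^{-\ell(v)}\norm{f(v)-f(\pi(v))}_1\le d+2md^{1-1/p}.
\end{equation}
As $m\le7d^{1/p}/\epsilon$, this is at most $15d/\epsilon$. By concavity of the
logarithm, the code of $\eta(v)$ has length at most
\begin{equation}\label{eq:code}
 2d+2d\log\big(1+\norm{\eta(v)}_1/d\big),
\end{equation}
which is $O(d\log(1/\epsilon))$.
\end{proof}

\section{Estimation Algorithm}\label{sec:estimation}

By~\eqref{eq:layer}, $g_i(v)=g_i(\pi(v))$ whenever $i\ne\ell(v)$. Therefore
\begin{equation}\label{eq:decode}
 s(1)=0,\qquad s(v)=s(\pi(v))+\frac{2^{\ell(v)}}{m}\,\eta(v).
\end{equation}
The estimation algorithm uses~\eqref{eq:decode} to recover the surrogates exactly from
the sketch. On query $x,y$ it returns $\norm{s(x)-s(y)}_p/(1-\epsilon/3)$.

\begin{lemma}\label{lem:error}
For all $x,y\in X$, the error $\xi:=(s(x)-s(y))-(f(x)-f(y))$ satisfies
$\norm{\xi}_\infty\le2D(x,y)/m$.
\end{lemma}
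\begin{proof}
By~\eqref{eq:sum} and~\eqref{eq:surrogate},
\[ \xi=\sum_{i=0}^L\frac{2^i}{m}
   \Big[\big(g_i(x)-g_i(y)\big)-m2^{-i}\big(f_i(x)-f_i(y)\big)\Big]. \]
If $2^i>D(x,y)$, then $f_i(x)=f_i(y)$ by Lemma~\ref{lem:layers}, so $g_i(x)=g_i(y)$
and the bracket vanishes. Bounding the other brackets by~\eqref{eq:round} gives
\[ \norm{\xi}_\infty\le\sum_{i\ge0:\ 2^i\le D(x,y)}\frac{2^i}{m}\le\frac{2D(x,y)}{m}.
   \qedhere \]
\end{proof}

By the choice of $m$, we get
$\norm{\xi}_p\le d^{1/p}\norm{\xi}_\infty\le\frac\epsilon3D(x,y)$. The triangle
inequality now yields
\[ D(x,y)\le\frac{\norm{s(x)-s(y)}_p}{1-\epsilon/3}
   \le\frac{1+\epsilon/3}{1-\epsilon/3}\,D(x,y)\le(1+\epsilon)D(x,y). \]
Together with Lemma~\ref{lem:size}, this establishes the distortion and the size in
Theorem~\ref{thm:main}.

\section{Running Times}\label{sec:time}

Both algorithms are deterministic. As in~\cite{IW17}, we count arithmetic operations
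on coordinates, and charge $O(d)$ for evaluating a norm.

\paragraph{Summary time.}
Computing all distances and running Prim's algorithm takes time $O(n^2d)$. One
traversal of $T$ per level computes the maps $f_i$ and $g_i$, in total time
$O(nd\log\Phi)$. Encoding the records takes time linear in their length.

\paragraph{Estimation time.}
After reading the sketch, we obtain all the vectors $m\cdot s(v)$
from~\eqref{eq:decode} by $O(nd)$ shifts and additions. Their entries are integers of
$O(\log(m\Phi))$ bits, since $\norm{s(v)}_p\le2\Phi$ by the previous section. A query
then needs one norm evaluation. This completes the proof of Theorem~\ref{thm:main}.
\qed

\section{Euclidean Metrics}\label{sec:euclid}

This section is not needed for Theorem~\ref{thm:main}. It relies on two standard
results.
\begin{itemize}
 \item \emph{Dimension reduction}~\cite{JL84,Ach03}. There is a constant $C_0$ such
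 that for $0<\delta<1$ and every integer $k\ge C_0\delta^{-2}\log n$, a suitably scaled
 random sign matrix with $k$ rows multiplies each distance of a given $n$-point
 Euclidean set by a factor in $[1,1+\delta]$, simultaneously for all pairs, with
 probability at least $1-1/(2n)$.
 \item \emph{Hoeffding's inequality}~\cite{Hoe63}. If $Z_1,\ldots,Z_k$ are independent,
 have mean zero and satisfy $|Z_j|\le c_j$, then
 $\Pr[|\sum_jZ_j|\ge t]\le2\exp\big(-t^2/(2\sum_jc_j^2)\big)$ for all $t>0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Apply dimension reduction with $\delta=\epsilon/3$, and condition on its success. (If
it fails, output an arbitrary string of the allowed length.) From now on, $f$ and $D$
refer to the reduced points. Their distances lie in $[1,2\Phi]$, and their dimension is
$d=\lceil C\epsilon^{-2}\log n\rceil$ for a large constant $C$.

Run the summary algorithm with the coarser parameter $m:=\lceil\sqrt d\,\rceil$ and
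the shifted rounding
\[ g_i(x):=\big\lfloor m2^{-i}f_i(x)+\theta\big\rfloor, \]
where a single $\theta$, uniform in $[0,1)^d$, serves all points and levels. We still
have~\eqref{eq:round} and $g_i(1)=0$, and $g_i(x)$ still depends on $x$ only through
$f_i(x)$. Hence~\eqref{eq:eta},~\eqref{eq:decode} and Lemma~\ref{lem:error} remain
valid. In particular, $\theta$ need not be stored. Now~\eqref{eq:eta} gives
$\norm{\eta(v)}_1\le5d$, so by~\eqref{eq:code} each record has
$O(d+\log n+\log\log\Phi)$ bits. We store two such sketches with independent shifts
$\theta,\theta'$, and denote their surrogates by $s,s'$. The total size is as claimed.

Fix $x\ne y$, put $w:=f(x)-f(y)$ and $r:=\norm{w}_2$, and write
\[ s(x)-s(y)=w+\xi,\qquad s'(x)-s'(y)=w+\xi'. \]
The coordinate $\xi_j$ depends only on $\theta_j$, and it has mean zero because
$\mathbb E\lfloor t+\theta_j\rfloor=t$ for every real $t$. By Lemma~\ref{lem:error},
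$|\xi_j|\le2r/\sqrt d$. The same holds for $\xi'$ and $\theta'$. The inner product
$Q:=\langle s(x)-s(y),\,s'(x)-s'(y)\rangle$ therefore satisfies
\[ Q-r^2=\sum_{j=1}^d\big(w_j\xi_j+w_j\xi_j'+\xi_j\xi_j'\big), \]
where the summands are independent, have mean zero, and are bounded in absolute value
by $c_j:=4r|w_j|/\sqrt d+4r^2/d$. Since $\sum_jc_j^2\le64r^4/d$, Hoeffding's
inequality gives
\[ \Pr\big[|Q-r^2|\ge\epsilon r^2/3\big]\le2\exp(-\epsilon^2d/1152)\le n^{-3} \]
when $C$ is large enough. So with probability at least $1-1/(2n)$, we have
$|Q-r^2|<\epsilon r^2/3$ for all pairs. In that event the estimate
$\sqrt{\max\{Q,0\}/(1-\epsilon/3)}$ lies in $[r,(1+\epsilon/2)r]$. Accounting for the
dimension reduction, the distortion is at most
$(1+\epsilon/3)(1+\epsilon/2)\le1+\epsilon$, and the failure probability is at most
$1/n$.
\end{proof}

\end{document}
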